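\documentclass{llncs}
\usepackage{fullpage,amsmath,amssymb}

\begin{document}
\title{Recoloring degenerate graphs: lists and linear distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A recoloring sequence transforms one proper coloring of a graph into another by
changing one vertex at a time. Cereceda conjectured that $O_d(n^2)$ steps always
suffice for an $n$-vertex $d$-degenerate graph with $d+2$ colors. Bartier et
al.\ conjectured that $O_d(n)$ steps suffice with $d+3$ colors. We do not settle
either conjecture. We show that each of them, taken for all $d$, is equivalent
to its list version over every fixed palette. Each is also equivalent to the
seemingly much weaker claim that any one prescribed vertex can be made to change
its color within the conjectured number of steps. We then place Cereceda's
conjecture between two statements about linear distances. In particular, it
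implies that any two $(d+1)$-colorings that repeat no color among the earlier
neighbors of a vertex are at distance $O_d(n)$ when one more color is available.
\end{abstract}

\section{Introduction}
Suppose that the vertices of an $n$-vertex graph $G$ are ordered so that each has
at most $d$ earlier neighbors. Coloring $G$ with $d+1$ colors then takes a single
pass. Now suppose that $G$ is already colored, that we want a different coloring,
and that we may change only one vertex at a time without ever creating a
conflict. A vertex has few earlier neighbors, but it can have any number of later
ones, and all of those that hold its next color must move away first. How many
steps do we need to move even one vertex? And how many more do we need to reach
the desired coloring?

Both questions concern the \emph{reconfiguration graph} $R_k(G)$. It has a node
for each proper $k$-coloring of $G$, and an edge between two colorings that
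differ on exactly one vertex. For $k\ge d+2$ this graph is
connected~\cite{CHJ08,DFFV06}, and its diameter is the subject of two conjectures.

\medskip
\noindent
\begin{tabular}{ll}
Cereceda~\cite{Cer07}: & if $k\ge d+2$, then $R_k(G)$ has diameter $O_d(n^2)$.\\
Bartier et al.~\cite{BBFHMP23}: & if $k\ge d+3$, then $R_k(G)$ has diameter $O_d(n)$.
\end{tabular}
\medskip

A quadratic bound would be tight, and it is known for chordal
graphs~\cite{BJLPP14} and when $k$ exceeds the treewidth by at least
two~\cite{BB18}. Bousquet and Perarnau~\cite{BP16} proved a linear bound for
$k\ge 2d+2$. Bousquet and Heinrich~\cite{BH22} proved a quadratic bound for
$k\ge\frac32(d+1)$ and the bound $O_d(n^{d+1})$ for all $k\ge d+2$; see
also Feghali~\cite{Feg21}. We refer to~\cite{CCC24,CWY26} for list recoloring and
for the current status of the two conjectures.

The proof in~\cite{BH22} passes through list colorings, since holding part of the
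graph fixed removes colors from the remaining vertices. The list problem looks
strictly harder. The usual way of simulating lists, as in Bonsma and
Cereceda~\cite{BC09}, adds a clique on all $k$ colors, which can never move. That
clique is not $(k-2)$-degenerate. In fact no such device can exist in our
setting, because $R_k(G)$ is connected and so every vertex can eventually move.

\paragraph{Overview of our results.}
Our results are reductions. They fall short of proving or refuting either
conjecture, and they improve no known upper bound on the diameter.

We first show that lists add no difficulty (Theorem~\ref{thm:lists} and
Corollary~\ref{cor:equiv}). Fix $s\ge2$ and $c\ge1$. The following three
statements, each taken for all $k$, are equivalent:
\begin{itemize}
\item[(1)] In every $k$-coloring of a $(k-s)$-degenerate graph, any prescribed
vertex can be recolored at least once within $O_k(n^c)$ steps.
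\item[(2)] $R_k(G)$ has diameter $O_k(n^c)$ for every $(k-s)$-degenerate graph $G$.
\item[(3)] The same diameter bound holds for lists drawn from $k$ colors, provided
that each list has at least $s$ more colors than its vertex has earlier neighbors.
\end{itemize}
Cereceda's conjecture is (2) with $s=c=2$, and that of Bartier et al.\ is (2) with
$s=3$ and $c=1$. The idea is to simulate lists with vertices that can move, but
only after some copy of the list instance has stopped using a color. Freeing one
color is enough to run an induction on the palette.

Our second result relates the quadratic bound to linear ones. The known quadratic
lower bounds~\cite{BJLPP14} come from colorings that use all $d+2$ colors. We
show that if Cereceda's conjecture is true, then certain colorings that leave a
color unused must be much closer to each other. Call a coloring \emph{rainbow} if
the earlier neighbors of each vertex have pairwise distinct colors. If two rainbow
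$(d+1)$-colorings of $G$ are at distance $D$ in $R_{d+2}(G)$, we build a list
instance on $O_d(n)$ vertices in which $G$ must travel between them $2n$ times.
Consequently, Cereceda's conjecture implies $D=O_d(n)$
(Theorem~\ref{thm:necessary}). In the other direction, the conjecture follows
from a linear bound for all pairs of list colorings that leave a common color
unused (Theorem~\ref{thm:sufficient}). This last implication is a short variant
of an argument in~\cite{BH22}.

The main question we leave open is whether two rainbow $(d+1)$-colorings are
always at distance $O_d(n)$ in $R_{d+2}(G)$. Any superlinear lower bound, for a
single value of $d$, would refute Cereceda's conjecture. We also do not know
whether our necessary and sufficient conditions are equivalent. Finally, our
bounds depend on the size of the palette, so they say nothing about lists of
bounded size drawn from an unbounded set of colors.

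\section{Preliminaries}
All graphs are finite and simple, all colorings are proper, and
$[k]=\{1,\ldots,k\}$. Every graph comes with a linear order on its vertices, which
its induced subgraphs inherit. The earlier neighbors of $v$ are its
\emph{parents}, and we write $P(v)$ for the set of parents and
$P[v]=P(v)\cup\{v\}$. The later neighbors of $v$ are its \emph{children}. A graph
is \emph{$d$-degenerate} if it can be ordered so that $|P(v)|\le d$ for all $v$.

\paragraph{List colorings.}
An \emph{instance} $(G,L)$ over a palette $C$ assigns a list $L(v)\subseteq C$ to
each vertex, and an \emph{$L$-coloring} gives each vertex a color from its list. A
coloring \emph{misses} $c$ if no vertex has color $c$.

\begin{definition}
An instance $(G,L)$ has \emph{slack $s$} if $|L(v)|\ge|P(v)|+s$ for all $v\in V(G)$.
\end{definition}

These are the $(s-1)$-feasible list assignments of~\cite{BH22}. An instance with
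slack $1$ can be colored greedily along the order. Hence an instance with slack
$2$ has an $L$-coloring that misses any given color.

For $c\in C$, we define a set $I_c$ along the order: $v\in I_c$ if and only if
$c\in L(v)$ and no parent of $v$ is in $I_c$. The set $I_c$ is independent. Let
$(G_c,L_c)$ be the instance obtained by deleting $I_c$ from $G$ and removing $c$
from all lists. The next observation is the one behind the full colors
of~\cite{BH22}.

\begin{proposition}[\cite{BH22}]\label{prop:full}
If $(G,L)$ has slack $s$, then so does $(G_c,L_c)$.
\end{proposition}

\begin{proof}
If a vertex outside $I_c$ loses the color $c$, then by definition it has a parentin $I_c$, which it also loses.
\qed
\end{proof}

\paragraph{Reconfiguration.}
A \emph{step} changes the color of one vertex and keeps the coloring an
$L$-coloring. The \emph{distance} between two $L$-colorings is the least number
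of steps leading from one to the other. For $s\ge2$ we use three quantities, each
a maximum over graphs with at most $n$ vertices:
\begin{itemize}
\item[-] $\Lambda_s(k,n)$ is the largest distance between two $L$-colorings of an
instance with slack $s$ over $k$ colors.
\item[-] $\Gamma_s(k,n)$ is the largest diameter of $R_k(G)$ for a
$(k-s)$-degenerate graph $G$.
\item[-] $M_s(k,n)$ is the largest number of steps needed to recolor a prescribed
vertex at least once, starting from a $k$-coloring of a $(k-s)$-degenerate graph.
\end{itemize}
Shifting all colors cyclically changes every vertex, so
\begin{equation}\label{eq:chain}
M_s(k,n)\le\Gamma_s(k,n)\le\Lambda_s(k,n).
\end{equation}

As noted in~\cite{BH22}, additional colors cause no difficulty. Let $G$ be
$d$-degenerate, let $k>d+s$, and fix a $(d+1)$-coloring $\gamma$. From any
$k$-coloring, first take the vertices with colors in $[d+s]$ to $\gamma$ using
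only those colors, and then move each remaining vertex directly. Thus Cereceda's
conjecture says that $\Gamma_2(k,n)=O_k(n^2)$ for all $k$, and the conjecture of
Bartier et al.\ says that $\Gamma_3(k,n)=O_k(n)$ for all $k$.

We also use the standard fact that one unused color suffices to rename color
classes.

\begin{proposition}\label{prop:rename}
If $\alpha$ is an $m$-coloring of an $n$-vertex graph $G$ and
$\pi:[m]\to[m+1]$ is injective, then $\pi\circ\alpha$ and $\alpha$ are at distance
at most $2n$ in $R_{m+1}(G)$.
\end{proposition}

\begin{proof}
Starting from $\pi\circ\alpha$, we move whole classes $\alpha^{-1}(i)$, so that one
color is always unassigned. If that color is $i\le m$, move $\alpha^{-1}(i)$ to
it. If it is $m+1$, move a misplaced class, if there is one, to $m+1$. Each class
moves at most once to $m+1$ and at most once to its own color.
\qed
\end{proof}

\section{Removing lists}

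\subsection{Freeing a color}
We bound $\Lambda_s$ in terms of $M_s$ in two stages. In the first, we use one
ordinary instance to reach an $L$-coloring that misses some color, which we do not
get to choose. In the second, we use that color to pass to a smaller palette.

\begin{lemma}\label{lem:free}
Let $(G,L)$ have slack $s\ge2$, palette $[k]$, and at most $n$ vertices. Every
$L$-coloring $\alpha$ is at distance at most $M_s(k+1,(k+1)(n+1))$ from an
$L$-coloring that misses a color of $[k]$.
\end{lemma}

\begin{proof}
We construct a graph $G'$ to be colored from $C=\{0,1,\ldots,k\}$. For each
$c\in C$, fix a bijection $\theta_c:[k]\to C\setminus\{c\}$. The graph $G'$ is as
follows.
\begin{itemize}
\item[(1)] It has an independent set $U=\{u_c\mid c\in C\}$.
\item[(2)] For each $c\in C$, it has a copy $G^c$ of $G$, in which $v^c$ denotes
the copy of $v$.
\item[(3)] Each $v^c$ is adjacent to $u_c$, and to $u_{\theta_c(j)}$ for every
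$j\in[k]\setminus L(v)$.
\end{itemize}
Order $U$ first and each copy as in $G$. The number of parents of $v^c$ is
\[
|P(v)|+1+(k-|L(v)|)\le k+1-s .
\]
So $G'$ is $(k+1-s)$-degenerate, and it has at most $(k+1)(n+1)$ vertices.

Give $u_c$ color $c$ and $v^c$ color $\theta_c(\alpha(v))$. This is a coloring of
$G'$. By the definition of $M_s$, some sequence of at most
$M_s(k+1,(k+1)(n+1))$ steps recolors $u_0$. Consider the first step of this
sequence that recolors a vertex of $U$, and say that it moves $u_c$ to $c'\ne c$.

Before that step, every vertex of $U$ has its initial color. Hence each $v^c$ has
a color in $\theta_c(L(v))$ throughout, and applying $\theta_c^{-1}$ to $G^c$ gives
a sequence of $L$-colorings of $G$ that starts at $\alpha$. Since $u_c$ is adjacent
to all of $G^c$ and can move to $c'$, the last of these colorings misses
$\theta_c^{-1}(c')$.
\qed
\end{proof}

\subsection{Induction on the palette}

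\begin{theorem}\label{thm:lists}
For all $k\ge s\ge2$,
\[
\Lambda_s(k,n)\le\sum_{j=s}^{k}2^{k-j}\Bigl(2M_s\bigl(j+1,(j+1)(n+1)\bigr)+3n\Bigr).
\]
\end{theorem}

\begin{proof}
Only the empty graph has slack $s$ over $s-1$ colors, so $\Lambda_s(s-1,n)=0$. It
therefore suffices to show that
\[
\Lambda_s(k,n)\le 2\Lambda_s(k-1,n)+2M_s(k+1,(k+1)(n+1))+3n .
\]
Let $\alpha$ and $\beta$ be $L$-colorings of an instance with slack $s$ over
$[k]$. After applying Lemma~\ref{lem:free} to both, we may assume that $\alpha$
misses a color $a$ and that $\beta$ misses a color $b$.

Suppose that $a\ne b$. Starting from $\alpha$, move every vertex of $I_a$ to $a$.
This takes at most $n$ steps, and they are valid because $I_a$ is independent and
$a$ was unused. By Proposition~\ref{prop:full}, the instance $(G_a,L_a)$ has slack
$s$ over $k-1$ colors, so it has a coloring that misses $b$. We reach that coloring
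in at most $\Lambda_s(k-1,n)$ steps. None of them uses $a$, so they are valid in
$G$. The resulting coloring of $G$ misses $b$.

We may now assume that both colorings miss $b$. In each of them, move $I_b$ to $b$,
at a total cost of at most $2n$ steps. The two colorings then agree on $I_b$ and
restrict to colorings of $(G_b,L_b)$. By Proposition~\ref{prop:full}, at most
$\Lambda_s(k-1,n)$ further steps connect them.
\qed
\end{proof}

\begin{corollary}\label{cor:equiv}
Let $s\ge2$ and $c\ge1$. If one of $M_s(k,n)$, $\Gamma_s(k,n)$, and
$\Lambda_s(k,n)$ is $O_k(n^c)$ for every $k$, then all three are. In particular,
the conjectures of Cereceda and of Bartier et al.\ are each equivalent to their
list versions over fixed palettes and to their single-vertex versions.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:lists} with~(\ref{eq:chain}).
\qed
\end{proof}

\section{Linear distances}

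\subsection{A sufficient condition}
Let $\Phi(k,n)$ be the largest distance between two $L$-colorings that miss a
common color of the palette, over all instances with slack $2$, $k$ colors, and
at most $n$ vertices. The following proof sweeps backwards through the order, as
Bousquet and Heinrich~\cite{BH22} do when they build a full color.

\begin{theorem}\label{thm:sufficient}
$\Lambda_2(k,n)\le(2n+1)\Phi(k,n)+2n$. Hence Cereceda's conjecture holds if
$\Phi(k,n)=O_k(n)$ for every $k$.
\end{theorem}

\begin{proof}
It is enough to show that every $L$-coloring $\alpha$ is within $n(\Phi(k,n)+1)$
steps of one that misses $k$. We handle the vertices $v_n,\ldots,v_1$ in reverse
order. When we reach $v_i$, the vertices $v_1,\ldots,v_i$ are colored as in
$\alpha$, and no vertex of $H=G[\{v_{i+1},\ldots,v_n\}]$ has color $k$. If
$\alpha(v_i)\ne k$, there is nothing to do.

Otherwise, choose $y\in L(v_i)\setminus\{k\}$ that appears on no parent of $v_i$.
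For $w\in V(H)$, let $L'(w)$ be $L(w)$ without the colors of the parents of $w$
outside $H$. Then $(H,L')$ has slack $2$, and the children of $v_i$ do not have $k$
in their lists. Remove $y$ from the lists of these children and $k$ from all other
lists. Each list loses at most one color, so there is an $L'$-coloring $\gamma$
that misses $k$ and does not use $y$ on any child of $v_i$. The current coloring
of $H$ also misses $k$, so we reach $\gamma$ in at most $\Phi(k,n)$ steps. We then
move $v_i$ to $y$.
\qed
\end{proof}

\subsection{A necessary condition}
Fix $d\ge1$ and let $m=d+1$. Let $G$ be an ordered $n$-vertex graph in which every
vertex has at most $d$ parents. Let $\alpha,\beta:V(G)\to[m]$ be \emph{rainbow}
colorings, that is, colorings that are injective on every $P(v)$. We build an
instance with slack $2$ over the palette $C=[m]\cup\{a,b\}$. Throughout,
arithmetic on $[m]$ is modulo $m$.

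The instance has two parts. The first is a chain of cliques whose last clique is
forced to make two particular moves in alternation. The second contains a copy of
$G$. During a step, the moving vertex denies both its old and its new color to its
neighbors. We use this to leave $G$ with exactly one possible coloring during each
of the two moves.

\paragraph{States.}
A \emph{state} is an injective map from the set of \emph{roles} $\{0,1,\ldots,m\}$
to $C$. Its \emph{hole} is the one color that it does not use. For a state $\sigma$
and a role $r$, let $\sigma x_r$ be the state obtained by giving the hole to role
$r$. Since $\sigma x_rx_r=\sigma$, this defines a right action of the group
\[
W=\langle x_0,\ldots,x_m\mid x_0^2=\cdots=x_m^2=1\rangle .
\]
The Cayley graph $T$ of $W$, in which $g$ is adjacent to $gx_r$, is a tree. A word
with no two equal consecutive letters spells a path in $T$.

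Let $\sigma_0$ be the state that gives $a$ to role $0$ and $i$ to each role
$i\in[m]$. Consider the following sequence of $2m+4$ roles:
\[
0,\quad m,m-1,\ldots,1,m,\quad 0,\quad m,1,2,\ldots,m-1,m .
\]
Applied to $\sigma_0$, its four blocks act as follows.
\begin{itemize}
\item[(1)] Role $0$ moves from $a$ to $b$.
\item[(2)] Role $m$ moves to $a$, roles $m-1,\ldots,1$ each move up by one, and
role $m$ moves to $1$. Now each role $i\in[m]$ has color $i+1$.
\item[(3)] Role $0$ moves from $b$ to $a$.
\item[(4)] Role $m$ moves to $b$, roles $1,\ldots,m-1$ each move down by one, and
role $m$ moves to $m$. The state is $\sigma_0$ again.
\end{itemize}
A move of role $0$ between $a$ and $b$, in either direction, has \emph{type 1} if
each role $i\in[m]$ has color $i$, and \emph{type 2} if each role $i\in[m]$ has
color $i+1$. Let $r_1,\ldots,r_\ell$ be the sequence above repeated $n+1$ times,
and let $\sigma_j=\sigma_0x_{r_1}\cdots x_{r_j}$. Consecutive roles are distinct,
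and $\sigma_\ell=\sigma_0$.

\paragraph{The chain.}
Let $K_0$ be a clique with one vertex for each role, ordered with role $m$ first.
For $j=1,\ldots,\ell$, add a new vertex of role $r_j$, adjacent to the $m$ vertices
of $K_{j-1}$ that have other roles. Let $K_j$ be the clique that it forms with
them. The first vertex of $K_0$ has list $\{m,b\}$, and every other vertex has list
$C$. No vertex has more than $m$ parents, so the chain has slack $2$.

A coloring of the chain puts each $K_j$ in a state. Let $\varphi_s$ be the coloring
that puts each $K_j$ in state $\sigma_j$, and let $\varphi_t$ be the one that puts
every $K_j$ in state $\sigma_0$.

For any coloring $\varphi$ of the chain, define $w(\varphi)=y_1\cdots y_\ell\in W$,
where $y_j=1$ if $K_{j-1}$ and $K_j$ are in the same state, and $y_j=x_{r_j}$
otherwise. This is an analogue of the winding invariant for
$3$-colorings~\cite{CHJ11} and of the reduced walks used by Wrochna~\cite{Wro20}.

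\begin{lemma}\label{lem:word}
A step that recolors a vertex $v$ of role $r$ multiplies $w(\varphi)$ by $x_r$ on
the left if $v\in K_0$ and on the right if $v\in K_\ell$. It has no other effect on
$w(\varphi)$.
\end{lemma}

\begin{proof}
Say that $v$ moves from $c$ to $c'$, and that the cliques containing $v$ are
$K_i,\ldots,K_j$. All of these cliques have hole $c'$ before the step and hole $c$
after it. Two consecutive cliques in different states have different holes. Hence
$y_{i+1}=\cdots=y_j=1$ both before and after the step.

If $i>0$, then $r_i=r$. The vertex of role $r$ in $K_{i-1}$ is adjacent to all of
$K_i\setminus\{v\}$, so its color is $c$ or $c'$. The step therefore switches $y_i$
between $1$ and $x_r$, that is, it replaces $y_i$ by $y_ix_r$. In the same way, if
$j<\ell$, it replaces $y_{j+1}$ by $x_ry_{j+1}$. No other factor changes.

If both changes occur, the two new letters are consecutive and cancel. If $i=0$,
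the first letter is absent, which amounts to multiplying by $x_r$ on the left. If
$j=\ell$, the second is absent, which amounts to multiplying by $x_r$ on the right.
\qed
\end{proof}

\begin{lemma}\label{lem:forced}
Every recoloring sequence of the chain from $\varphi_s$ to $\varphi_t$ contains
$2n+1$ steps that move $K_\ell$ and whose types are, in order, $2,1,2,\ldots,1,2$.
\end{lemma}

\begin{proof}
We track two nodes $p$ and $q$ of $T$. Initially $p=1$ and
$q=w(\varphi_s)=x_{r_1}\cdots x_{r_\ell}$. When a vertex of role $r$ in $K_0$ is
recolored, we replace $p$ by $px_r$. When one in $K_\ell$ is recolored, we replace
$q$ by $qx_r$. At all times $K_0$ is in state $\sigma_0p$ and $K_\ell$ is in state
$\sigma_0q$. By Lemma~\ref{lem:word}, the current coloring $\varphi$ satisfies
$w(\varphi)=p^{-1}q$. Since $w(\varphi_t)=1$, we have $p=q$ at the end.

Let $e_1,\ldots,e_\ell$ be the edges of the path in $T$ from $1$ to
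$x_{r_1}\cdots x_{r_\ell}$. The node $p$ never crosses $e_2$, because the state
$\sigma_2$ gives role $m$ the color $a$, which is not in the list of the first
vertex of $K_0$. As $T$ is a tree, $q$ must cross each of
$e_\ell,e_{\ell-1},\ldots,e_2$, and its first crossings occur in this order.

When $q$ crosses $e_j$, the clique $K_\ell$ moves between $\sigma_j$ and
$\sigma_{j-1}$. Each of the $n+1$ repetitions contributes one move of type 1
followed by one of type 2. Only the first move of type 1, which corresponds to
$e_1$, may be skipped. This leaves the required $2n+1$ steps.
\qed
\end{proof}

\paragraph{Attaching $G$.}
Let $u$ be the vertex of role $0$ in $K_\ell$, and let $z_i$ be the vertex of role
$i\in[m]$. For $i,j\in[m]$, let $A_{ij}$ be the cyclic interval
$\{j,j+1,\ldots,i-1\}$, which has $(i-j)\bmod m$ elements and is empty when $i=j$.
Let $B_{ij}=[m]\setminus(A_{ij}\cup\{i\})$. Shifting $A_{ij}$ by one removes $j$
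and adds $i$ when $i\ne j$, so in all cases
\begin{equation}\label{eq:types}
A_{ij}\cup B_{ij}=[m]\setminus\{i\}
\qquad\mbox{and}\qquad
(A_{ij}+1)\cup B_{ij}=[m]\setminus\{j\}.
\end{equation}
After the chain, we add the following vertices.
\begin{itemize}
\item[(1)] For all $i,j\in[m]$, we add a vertex $g_{ij}$ with list
$C\setminus B_{ij}$. Its parents are $u$ and the vertices $z_h$ with $h\in A_{ij}$.
It has $|A_{ij}|+1$ parents and $|A_{ij}|+3$ colors.
\item[(2)] We then add a copy of $G$, in its given order, with all lists equal to
$C$. Since $\alpha$ and $\beta$ are rainbow, the sets $[m]\setminus\alpha(P[v])$ and
$[m]\setminus\beta(P[v])$ both have $m-1-|P(v)|$ elements. Fix a bijection $f_v$
from the first to the second. Besides $P(v)$, the vertex $v$ receives as parents
$u$ and all the vertices $g_{i,f_v(i)}$. It has $m$ parents and $m+2$ colors.
\end{itemize}
The resulting instance has slack $2$, and its number of vertices is
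\[
N=(m+1)+(2m+4)(n+1)+m^2+n .
\]

\begin{lemma}\label{lem:pinned}
During a step of type 1 of $K_\ell$, the copy of $G$ is colored by $\alpha$. During
a step of type 2, it is colored by $\beta$.
\end{lemma}

\begin{proof}
In both cases only $u$ changes, and it moves between $a$ and $b$. So every child of
$u$ has a color in $[m]$.

Consider a step of type 1. Each $z_h$ has color $h$, so by~(\ref{eq:types}) the
only color left for $g_{ij}$ is $i$. Let $v\in V(G)$, and assume by induction along
the order that $P(v)$ is colored by $\alpha$. Then $P(v)$ holds the colors
$\alpha(P(v))$, and the vertices $g_{i,f_v(i)}$ hold all of
$[m]\setminus\alpha(P[v])$. The only color left for $v$ is $\alpha(v)$.

In a step of type 2, each $z_h$ has color $h+1$, so by~(\ref{eq:types}) each
$g_{ij}$ has color $j$. The vertices $g_{i,f_v(i)}$ now hold all of
$[m]\setminus\beta(P[v])$, and the same induction shows that $v$ has color
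$\beta(v)$.
\qed
\end{proof}

\begin{theorem}\label{thm:necessary}
Let $\alpha$ and $\beta$ be rainbow $(d+1)$-colorings of an ordered $n$-vertex graph
$G$ in which every vertex has at most $d$ parents, and let $D$ be their distance in
$R_{d+2}(G)$. Then, with $N=O(dn+d^2)$ as above,
\[
\Lambda_2(d+3,N)\ge 2n(D-2n).
\]
Consequently, if Cereceda's conjecture holds for all degeneracies up to $d+2$, then
$D=O_d(n)$.
\end{theorem}

\begin{proof}
Both $\varphi_s$ and $\varphi_t$ put $K_\ell$ in state $\sigma_0$. We extend each of
them to the whole instance by giving $g_{ij}$ color $i$ and coloring $G$ by
$\alpha$. These extensions are valid, since $i\notin A_{ij}\cup B_{ij}$ and the
parents $g_{i,f_v(i)}$ of $v$ have colors outside $\alpha(P[v])$.

Consider any recoloring sequence between the two extensions. By
Lemmas~\ref{lem:forced} and~\ref{lem:pinned}, it contains $2n$ disjoint intervals,
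in each of which the coloring of $G$ goes from $\beta$ to $\alpha$ or from $\alpha$
to $\beta$. We show that each interval recolors vertices of $G$ at least $D-2n$
times. By symmetry, consider one that goes from $\beta$ to $\alpha$.

All of $G$ is adjacent to $u$. We maintain a bijection $\pi$ from the colors of $C$
not held by $u$ to $[m+1]$, and initially $\pi$ is the identity on $[m]$. When $u$
moves from $c$ to $c'$, no vertex of $G$ has either color. We then set
$\pi(c)=\pi(c')$ and drop $c'$ from the domain, which does not change the image
under $\pi$ of the coloring of $G$.

These images form a walk in $R_{m+1}(G)$, with one edge for each step that recolors
a vertex of $G$. The walk starts at $\beta$ and ends at $\pi\circ\alpha$, where $\pi$
is the final bijection. By Proposition~\ref{prop:rename}, its length is at least
$D-2n$. As $|C|=d+3$, this proves the inequality.

Finally, Theorem~\ref{thm:lists} and~(\ref{eq:chain}) bound $\Lambda_2(d+3,N)$ in
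terms of $\Gamma_2(j+1,(j+1)(N+1))$ for $j\le d+3$. These quantities concern graphs
of degeneracy at most $d+2$. If Cereceda's conjecture holds for such graphs, then
$2n(D-2n)=O_d(n^2)$, and hence $D=O_d(n)$.
\qed
\end{proof}

\end{document}
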